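# The sharp Weitzenböck constant for nonnegative sectional curvature: three-forms and all large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang conjectured the optimal constant $C$ in $q_p(E)\ge -C\operatorname{Scal}(E)$ for algebraic curvature tensors on $\mathbb R^n$ with nonnegative sectional curvature. We prove the conjecture for three-forms in every dimension, and for forms of every degree in all sufficiently large dimensions. It therefore holds for all but finitely many pairs $(n,p)$. We also determine the equality cases.

## 1. Introduction

Let $E$ be an algebraic curvature tensor on $\mathbb R^n$. Let $q_p(E)$ be its Weitzenböck endomorphism on $p$-forms, normalized to equal $p(n-p)$ in constant curvature one. For $2\le p\le n-2$, let $C^*_{n,p}$ be the least constant such that
$$q_p(E)\ge -C^*_{n,p}\operatorname{Scal}(E)\qquad\text{whenever }\sec(E)\ge0 .$$
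Put
$$u=\lfloor p/2\rfloor,\qquad u'=\lfloor (n-p)/2\rfloor,\qquad D_{n,p}=\frac{2uu'}{3(u+u')}.$$

For a two-form $\phi$, the *model tensor* $E_\phi$ is defined by $E_\phi(x,y,x,y)=3\phi(x,y)^2$. Let $W\subset\mathbb R^n$ have dimension $2(u+u')$, and let $\Omega$ be the Kähler form of an orthogonal complex structure on $W$. A *standard pair* is
$$E=tE_\Omega,\qquad \omega=\Omega^{\wedge u}\wedge\zeta,\qquad t>0,\quad 0\ne\zeta\in\Lambda^{p-2u}W^\perp .$$
It satisfies $q_p(E)\omega=-D_{n,p}\operatorname{Scal}(E)\,\omega$ [Z, Lemma 2.8], so $C^*_{n,p}\ge D_{n,p}$. Zhang conjectured that equality always holds [Z, Conjecture 10.1].

**Previous results.** Ge [G] proved this for $p=2$, and hence for $p=n-2$. Li, Matinpour and Petersen [LMP] and Zhang [Z] independently proved
$$C^*_{n,p}\le \frac{p(n-p)}{3n}.\tag{1.1}$$
This settles the conjecture when $n$ and $p$ are both even. In that case only standard pairs give equality [Z, Theorem 1.1]; we call this fact *even rigidity*. Zhang also settled $p=3$ for $n\le6$, including the equality cases [Z, Theorems 1.1 and 8.3].

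In all other cases the best known bounds were those of [Z, Theorem 1.1], which exceed $D_{n,p}$. The table compares some of them with the optimal values proved here.

| Case | Bound in [Z] | Optimal value |
|---|---|---|
| $p=3$, $n=7$ | $5168/11253$ | $4/9$ |
| $p=3$, $n=8$ | $175/344$ | $4/9$ |
| $p=3$, $n\to\infty$ | $19/21$ | $2/3$ |
| $p\ge5$ odd, $n\to\infty$ | $\frac p3-\frac1{3(p+3)}$ | $\frac{p-1}3$ |

**Theorem 1.** *There is an absolute constant $n_0$ with the following property. Let $2\le p\le n-2$, and suppose that one of the following holds:*

1. *$p=3$ or $p=n-3$;*
2. *$n\ge n_0$, with $p$ arbitrary;*
3. *$n$ and $p$ are odd and $n\ge21p^2$.*

*Then every algebraic curvature tensor with $\sec(E)\ge0$ satisfies*
$$q_p(E)\ge-D_{n,p}\operatorname{Scal}(E).$$
*For $E\neq0$, equality holds on a nonzero form $\omega$ exactly when $(E,\omega)$ is a standard pair.*

**Theorem 2.** *For every odd $p\ge3$ and every $n\ge p+2$, we have $C^*_{n,p}\le(p-1)/3$. This is the best bound independent of $n$.*

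On a Riemannian manifold, let $K_{\min}$ be the pointwise minimum of the sectional curvature, and let $S_0=\operatorname{Scal}/(n(n-1))$.

**Corollary 3.** *Let $M^n$ be a closed connected Riemannian manifold.*

*(a) Let $(n,p)$ be as in Theorem 1. If*
$$K_{\min}\ge\frac{n(n-1)D_{n,p}}{p(n-p)+n(n-1)D_{n,p}}\,S_0,$$
*then harmonic forms of degrees $p$ and $n-p$ are parallel. They vanish if the inequality is strict somewhere.*

*(b) If $n\ge n_0$ is odd, $M$ is not flat, and $K_{\min}\ge\frac{n(n-3)}{n^2-6}S_0$, then $M$ is a rational homology sphere.*

The constant in (b) is Ge's threshold for the vanishing of $b_2$. For large $n$ it is smaller than the constant in [Z, Corollary 1.7].

We do not compute $n_0$. The conjecture remains open for finitely many pairs, the first being $(n,p)=(9,4)$ and its dual. Sharpness refers to the algebraic inequality; we do not claim that the thresholds in Corollary 3 are topologically optimal.

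**Method.** The earlier bounds in arbitrary degree come from averaging over frames. We instead study a pair $(E,\omega)$ that attains the optimal constant, and prove that $E$ is a model tensor. In degree three this follows from the first variation in one well-chosen direction. In large dimensions we first show that $E$ is close to a model, and then that the remainder is exactly zero.

## 2. Preliminaries

### Forms

We identify vectors with covectors, and quadratic forms with symmetric endomorphisms. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_2$. Let $\varepsilon_x=x\wedge$ and $\iota_x=\varepsilon_x^*$. An index $i$ stands for the vector $e_i$ of an orthonormal basis. An endomorphism $M$ acts on forms by $\widehat M=\sum_i\varepsilon_{Me_i}\iota_i$.

A two-form $\phi$ is also regarded as the skew endomorphism $\phi x=\iota_x\phi$. Thus $\|\phi\|\le|\phi|$ and $\|\phi\|_2^2=2|\phi|^2$. The adjoint of $\phi\wedge$ is $B_\phi=\frac12\sum_i\iota_{\phi e_i}\iota_i$, and
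$$[B_\phi,B_\psi^*]=\langle\phi,\psi\rangle-\widehat{\psi\phi^T}.\tag{2.1}$$

A $p$-form $\omega$ defines three nonnegative quadratic forms:
$$T(x,x)=|\iota_x\omega|^2,\qquad\gamma(\phi)=|B_\phi\omega|^2,\qquad\Gamma(M)=|\widehat M\omega|^2 .$$
If $|\omega|=1$, then $T\le1$, $\operatorname{tr}T=p$ and $\operatorname{tr}\gamma=\binom p2$. Since $|\sum\varepsilon_i\eta_i|^2\le p\sum|\eta_i|^2$ for $(p-1)$-forms $\eta_i$, we have
$$\Gamma(M)\le p\,\|T\|\,\|M\|_2^2.\tag{2.2}$$

### Curvature

Write $K(x,y)=E(x,y,x,y)$, and write $E\ge0$ if $K\ge0$. Let $R$, $S$ and $\mathcal R$ be the Ricci tensor, the scalar curvature and the curvature operator. Then $q_p(E)=\widehat R-2\widehat{\mathcal R}$, where
$$\widehat{\mathcal R}=\tfrac12\sum_i\varepsilon_i\mathcal C_i,\qquad \mathcal C_x=\sum_j\varepsilon_jB_{\mathcal R(x\wedge e_j)}=[\iota_x,\widehat{\mathcal R}].$$
Put
$$F=\operatorname{tr}(RT),\qquad U=\operatorname{tr}(\mathcal R\gamma),\qquad Q=\langle q_p(E)\omega,\omega\rangle=F-2U .$$
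We write $Q(E,\omega)$ and so on when the arguments need to be specified.

Let $J_{v,w}(x,y)=\frac12\big(E(v,x,w,y)+E(v,y,w,x)\big)$, and let $J_v=J_{v,v}$ be the Jacobi operator. The Bianchi identity gives, for every two-form $\phi$,
$$\sum_{i,a}J_{i,j}(e_a,e_b)\phi_{ia}=\tfrac34\sum_{i,a}E_{iajb}\phi_{ia}=\tfrac32(\mathcal R\phi)_{jb}.\tag{2.3}$$

Let $v$ be a standard Gaussian vector, so that $\mathbb E\,v_iv_jv_kv_l=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Expanding and using the Bianchi identity gives
$$\mathbb E\,K(v,\phi v)=\langle(\widehat R+6\mathcal R)\phi,\phi\rangle,\tag{2.4}$$
$$H(E,\omega):=\mathbb E\sum_{a,b}J_v(e_a,e_b)\langle\varepsilon_a\iota_v\omega,\varepsilon_b\iota_v\omega\rangle=3Q+p(S|\omega|^2-F),\tag{2.5}$$
$$\mathbb E\,|J_vx|^2=|Rx|^2+2\sum_{i,j}|J_{i,j}x|^2=|Rx|^2+3\sum_j|\mathcal R(x\wedge e_j)|^2 .\tag{2.6}$$
Identity (2.5) is the averaging identity of [Z, Proposition 5.3] and [LMP, Proposition 3.1]. If $E\ge0$, it gives $H\ge0$, and Hodge duality then gives $3Q+(n-p)F\ge0$.

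Suppose that $E\ge0$ and $S=1$. Since $J_v^2\le(\operatorname{tr}J_v)J_v$, the left side of (2.6) is at most $R(x,x)+2\operatorname{tr}(RJ_x)\le3R(x,x)$. Hence
$$\sum_j|\mathcal R(x\wedge e_j)|^2\le R(x,x),\qquad\|\mathcal R\|_2^2\le\tfrac12 .\tag{2.7}$$
In particular these tensors form a compact set, and $R(x,x)=0$ implies $E(x,\cdot,\cdot,\cdot)=0$.

**Lemma 2.1.** *Let $E\ge0$ and fix vectors $v,w$. There are linear maps $X,Y$ into a Euclidean space such that*
$$|Xx|^2=K(v,x),\qquad|Yx|^2=K(w,x),\qquad2J_{v,w}(x,y)=\langle Xx,Yy\rangle+\langle Xy,Yx\rangle .$$

*Proof.* A nonnegative biquadratic form on $\mathbb R^2\times\mathbb R^n$ is a sum of squares of bilinear forms [Ca]. Hence $K(sv+tw,x)=|sXx+tYx|^2$ for some $X,Y$. Compare coefficients. ∎

### Model tensors

By [Z, Lemma 2.7], the tensor $E_\phi$ has $R=3\phi^T\phi$, $S=6|\phi|^2$, and
$$\mathcal R(x\wedge y)=2\phi(x,y)\phi+\phi x\wedge\phi y,\qquad q_p(E_\phi)=2\widehat{\phi^T\phi}+\widehat\phi^{\,*}\widehat\phi-4B_\phi^*B_\phi .\tag{2.8}$$

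Write $\phi=\sum t_i\theta_i$, where the $\theta_i$ are the area forms of $\lfloor n/2\rfloor$ orthogonal coordinate planes $P_i$. For a set $I$ of indices, let $\mathcal F_I$ be the span of the basis monomials that have exactly one factor from $P_i$ if and only if $i\in I$. These spaces decompose the exterior algebra orthogonally. They are preserved by $B_\phi$, $B_\phi^*$, $\widehat\phi$ and $\widehat{\phi^T\phi}$.

The inequality in the next lemma is contained in [Z, Theorem 7.3].

**Lemma 2.2.** *The conclusions of Theorem 1 hold for model tensors, for all $2\le p\le n-2$.*

*Proof.* Fix $I$. Let $W=\bigoplus_{i\notin I}P_i$ and $\psi=\phi|_W$. On $\mathcal F_I$ we have $B_\phi=B_\psi$ and $\widehat\psi=0$, so $q_p(E_\phi)\ge q_p(E_\psi)$ there. If $W=0$, the right side is zero.

Otherwise, a $p$-form in $\mathcal F_I$ is a sum of components in the spaces $\Lambda^{2j}W\otimes\Lambda^{p-2j}W^\perp$, where $j\le u$ and $j':=\frac12\dim W-j\le u'$. On such a space, (1.1) applied to $W$ gives
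$$q_p(E_\psi)\ge-\frac{2jj'}{3(j+j')}S(E_\psi)\ge-D_{n,p}S(E_\phi).$$
If $\phi\neq0$, equality on a nonzero component forces $j=u$, $j'=u'$ and $\psi=\phi$. Even rigidity then shows that $E_\phi=tE_\Omega$ and that the component lies in $\Omega^{\wedge u}\wedge\Lambda^{p-2u}W^\perp$. Since $W$ is now the range of $R$, it is the same for all nonzero components. ∎

## 3. Extremal pairs

Fix $n$, $p$ and $\sigma\in\{0,\frac12\}$. Let $\kappa$ be the maximum of $\sigma F-3Q$ over $E\ge0$ with $S=1$ and $|\omega|=1$. A maximizer is called an *extremal pair*. The functional
$$G(E,\omega)=3Q-\sigma F+\kappa S|\omega|^2$$
is nonnegative whenever $E\ge0$, and it vanishes at an extremal pair.

We take $\sigma=0$ unless stated otherwise. Then
$$\kappa=3C^*_{n,p}\ge\kappa_0:=3D_{n,p}.$$
By Lemma 2.2, **Theorem 1 holds for $(n,p)$ as soon as the tensor in every extremal pair is a model.** The Hodge star intertwines $q_p$ and $q_{n-p}$, so we may replace $p$ by $n-p$.

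Fix an extremal pair and a unit vector $z$. Write $\omega=z\wedge\alpha+\beta$, where $\alpha,\beta$ are forms on $z^\perp$, and let $T_\alpha,T_\beta$ be their tensors $T$. Put
$$E'=E|_{z^\perp},\qquad J=J_z,\qquad r=\operatorname{tr}J=R(z,z),\qquad\tau=|\alpha|^2=T(z,z),$$
$$g=\operatorname{tr}\big(J(\tau-T_\alpha)\big)\ge0,\qquad h=\operatorname{tr}(JT_\beta)\ge0 .$$
Finally, let $a=G(E',\alpha)$, computed with the same $\kappa$ and $\sigma$, and let
$$j_\alpha=(3+\sigma)g+2(\kappa-\sigma)r\tau,\qquad j_\beta=(3-\sigma)h+2\kappa r(1-\tau),$$
$$\chi=6\langle\alpha,\mathcal C_z\beta\rangle=4\sum_{w,x,y}J_{z,w}(x,y)\langle\iota_x\alpha,\iota_y\iota_w\beta\rangle .\tag{3.1}$$
Here $w,x,y$ run over an orthonormal basis of $z^\perp$. The last equality follows from (2.3).

**Lemma 3.1.** *If $z$ is an eigenvector of $R$ or of $T$, then*
$$a=j_\beta,\qquad\chi=j_\alpha+j_\beta.\tag{3.2}$$
*If $z$ is a top eigenvector of $T$, then also*
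$$\langle\alpha,\iota_x\beta\rangle=0\ \text{ for all }x,\qquad T_\beta\le\tau-T_\alpha,\qquad h\le g,\tag{3.3}$$
$$\chi^2\le4H(E',\alpha)\,\big(pr(1-\tau)+2h\big).\tag{3.4}$$

*Proof.* Let $E_s\ge0$ be the pullback of $E$ by the linear map that fixes $z^\perp$ and sends $z$ to $sz$. We claim that
$$G(E_s,\,t\,z\wedge\alpha+\beta)=G(E',\beta)+t^2a+s^2t^2j_\alpha+s^2j_\beta-2st\chi .$$
The components of $E$ with no index $z$ give the first two terms.

The components with two indices $z$ have scalar curvature $2r$. They contribute $Q=g$ and $F=2r\tau-g$ on $z\wedge\alpha$, and $Q=F=h$ on $\beta$. This gives the next two terms.

The components with one index $z$ contribute $2st\langle\alpha,\mathcal C_z\beta\rangle$ to $U$. They contribute $2st\,T(z,Rz-rz)$ to $F$, and this vanishes by the choice of $z$. The claim follows.

This function is minimal at $s=t=1$. Its two partial derivatives there give (3.2).

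Now let $z$ be a top eigenvector of $T$. We have $T(z,x)=\langle\alpha,\iota_x\beta\rangle$ for $x\perp z$, and $T|_{z^\perp}=T_\alpha+T_\beta$. This gives (3.3).

Let $v$ be a standard Gaussian vector in $z^\perp$. By (2.3) and (3.3),
$$\mathbb E\sum_xJ_v(x,z)\langle\varepsilon_x\iota_v\alpha,\iota_v\beta\rangle=-(p-1)\langle\alpha,\iota_{Rz}\beta\rangle-\frac\chi2=-\frac\chi2 .$$
Apply the Cauchy–Schwarz inequality for the nonnegative form $\mathbb E\,[J_v\otimes\langle\cdot,\cdot\rangle]$ to $\sum_xx\otimes\varepsilon_x\iota_v\alpha$ and $z\otimes\iota_v\beta$. Their squared lengths are $H(E',\alpha)$ and
$$\mathbb E\,\big[J(v,v)|\iota_v\beta|^2\big]=pr(1-\tau)+2h .$$
This proves (3.4). ∎

## 4. Three-forms

We prove case 1 of Theorem 1. Let $p=3$. By [Z] we may assume $n\ge7$. Put $m=\lfloor(n-1)/2\rfloor$, so that
$$\kappa\ge\kappa_0=\frac{2(m-1)}m\ge\frac43 .$$
Take an extremal pair and a top eigenvector $z$ of $T$. We will show that $r=0$.

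Write $\alpha=\sum_{i=1}^m\lambda_i\theta_i$ with $\lambda_i\ge0$, so $\sum\lambda_i^2=\tau$. Here $z^\perp=P_0\oplus P_1\oplus\dots\oplus P_m$, where $\dim P_0\le1$ and $\theta_i$ is the area form of $P_i$. Put $\lambda_0=0$.

The letters $w,x,y$ run over an adapted orthonormal basis. Write $w\sim x$ if $w$ and $x$ lie in the same block. For $w\in P_i$ put $\lambda_w=\lambda_i$ and $w'=\theta_iw$, with $w'=0$ if $i=0$. Thus $\alpha w=\lambda_ww'$ and $T_\alpha w=\lambda_w^2w$. Set
$$K_i=\langle\mathcal R\theta_i,\theta_i\rangle,\qquad c_{ij}=\langle\mathcal R\theta_i,\theta_j\rangle,\qquad A_{ij}=\sum_{w\in P_i,\,x\in P_j}K(w,x),$$
$$s_1=\tau\sum_{w\not\sim x}K(w,x)=2\tau\sum_{0\le i<j}A_{ij},\qquad s_2=2\sum_{w\not\sim x}\lambda_x^2K(w,x)=2\sum_{0\le i<j}(\lambda_i^2+\lambda_j^2)A_{ij}.$$

**Step 1. A lower bound for $a$.** The Ni–Wilking inequality [NW], in the form of [G, Lemma 3.1], states that $6|c_{ij}|\le A_{ij}+4\sqrt{K_iK_j}$. Hence both of the following sums are nonnegative:
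$$\nu=\sum_{1\le i<j}\big(\lambda_j^2K_i+\lambda_i^2K_j-3\lambda_i\lambda_jc_{ij}+\tfrac12\lambda_i\lambda_jA_{ij}\big),$$
$$\nu^*=\sum_{1\le i<j}\big(\lambda_i^2K_i+\lambda_j^2K_j-3\lambda_i\lambda_jc_{ij}+\tfrac12\lambda_i\lambda_jA_{ij}\big).$$
We have
$$Q(E',\alpha)=\tfrac12s_2-4\sum_{1\le i<j}\lambda_i\lambda_jc_{ij},\qquad\tau S(E')=2\tau\sum_iK_i+s_1 .$$
Since $2\kappa_0+4/m=4$, it follows that
$$3Q(E',\alpha)+\kappa_0\tau S(E')=2\kappa_0\nu+\tfrac4m\nu^*+\kappa_0s_1+\sum_{0\le i<j}(3\lambda_i^2+3\lambda_j^2-2\lambda_i\lambda_j)A_{ij}.$$
The last sum is at least $s_2$. Therefore
$$a\ge(\kappa-\kappa_0)\tau S(E')+\tfrac83\nu+\tfrac43s_1+s_2.\tag{4.1}$$

For $b\in\mathbb R^m$ put $\theta_b=\sum b_i\theta_i$. Let $v=\sum_{w\notin P_0}\pm w$, with independent uniform signs, and let $v_i$ be its component in $P_i$. Then
$$v\wedge\theta_bv=2\theta_b+\sum_{i\ne j}b_j\,v_i\wedge\theta_jv_j .$$
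Using the Bianchi identity, we obtain the nonnegative quadratic form
$$\mathcal K(b):=\mathbb E\,K(v,\theta_bv)=4\sum_ib_i^2K_i+12\sum_{1\le i<j}b_ib_jc_{ij}+\sum_{1\le i<j}(b_i^2+b_j^2)A_{ij}.\tag{4.2}$$
Let $\lambda=(\lambda_1,\dots,\lambda_m)$ and $s_3=\tau\operatorname{tr}(\mathcal K|_{\lambda^\perp})$. Then $s_3=\tau\operatorname{tr}\mathcal K-\mathcal K(\lambda)\le4\nu+s_1$. Also $s_2\le s_1$. So (4.1) gives
$$\tfrac12s_1+\tfrac32s_2+\tfrac13s_3\le a.\tag{4.3}$$

**Step 2. An upper bound for $\chi$.** Suppose that $r>0$. The relations (3.2), (3.3) and (4.3) are homogeneous in $E$, so we may rescale to $r=1$. We claim that
$$\chi\le\sqrt{8g(1-g/\tau)\,s_1}+(2+2\sqrt2)\sqrt{g\,s_2}+\sqrt{\tau s_3}.\tag{4.4}$$

Write $J[\xi]=J(\xi,\xi)$. By (3.3),
$$d:=\sum_{w,x}J[w']\,\beta(w,w',x')^2\le\sum_wJ[w'](\tau-\lambda_w^2)\le g.\tag{4.5}$$
By (3.1), $\chi=4\sum J_{z,w}(x,y)\,\beta(w,y,\alpha x)$.

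Let $X_w,Y_w$ be the maps of Lemma 2.1 for the pair $(z,w)$. Thus $|X_w\xi|^2=J[\xi]$ and $|Y_w\xi|^2=K(w,\xi)$. Then $\chi=\chi_1+\chi_2+\chi_3$, where
$$\chi_1=2\sum_{x}\sum_{w\not\sim y}\beta(w,y,\alpha x)\langle X_wx,Y_wy\rangle,$$
$$\chi_2=2\sum_x\sum_{w\not\sim y}\beta(w,y,\alpha x)\langle X_wy,Y_wx\rangle,$$
$$\chi_3=4\sum_{w,x}\beta(w,w',\alpha x)J_{z,w}(x,w').$$

*The term $\chi_1$.* Sum over $x$ first and apply Cauchy–Schwarz:
$$\chi_1^2\le\frac{4s_1}\tau\sum_{w,y}J[\alpha^T\iota_y\iota_w\beta]=\frac{8s_1}\tau\operatorname{tr}(J\alpha^TT_\beta\alpha)\le\frac{8s_1}\tau\operatorname{tr}\big(JT_\alpha(\tau-T_\alpha)\big)\le\frac{8s_1}{\tau}g(\tau-g).$$
The last step is Jensen's inequality, since $\operatorname{tr}J=1$.

*The term $\chi_2$.* The terms with $x\sim w$ vanish, because $Y_ww=0$ and $\alpha w'$ is a multiple of $w$. Also
$$\sum_{y\not\sim w}\beta(w,y,\alpha x)\,y=\lambda_x\zeta_{wx},\qquad\zeta_{wx}:=\beta(w,\cdot,x')-\beta(w,w',x')w' .$$
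By the triangle inequality, $\big(\sum J[\zeta_{wx}]\big)^{1/2}\le\sqrt{2h}+\sqrt d$. Cauchy–Schwarz, (3.3) and (4.5) then give
$$\chi_2\le\sqrt{2s_2}\,\big(\sqrt{2h}+\sqrt d\big)\le(2+\sqrt2)\sqrt{gs_2}.$$

*The term $\chi_3$.* Define $b_x\in\mathbb R^m$ by $(b_x)_i=\langle\theta_i,\iota_{\alpha x}\beta\rangle$. By (3.3), $b_x\perp\lambda$. For unit vectors $\xi$ we have
$$|\iota_{\alpha\xi}\beta|^2\le\|T_\alpha(\tau-T_\alpha)\|\le\tau^2/4 .$$
So the linear map $x\mapsto b_x$ has norm at most $\tau/2$ and takes values in $\lambda^\perp$. Consequently $\sum_x\mathcal K(b_x)\le\tau s_3/4$.

If $x\in P_0$, then $b_x=0$. If $x\in P_l$ with $l\ge1$, then $(b_x)_l=0$. In that case take $v=\sum_{w\notin P_0\oplus P_l}\pm w$. Omitting the block $P_l$ only deletes nonnegative terms from (4.2), so $\mathbb E\,K(v,\theta_{b_x}v)\le\mathcal K(b_x)$.

The contribution of $x$ to $\chi_3$ is $4\,\mathbb E\,J_{z,v}(x,\theta_{b_x}v)$. By Lemma 2.1 for the pair $(z,v)$, it is at most
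$$2\sqrt{J[x]\,\mathcal K(b_x)}+2\sqrt{\mathbb E\,J[\theta_{b_x}v]\cdot\mathbb E\,K(v,x)} .$$
Here
$$\mathbb E\,J[\theta_{b_x}v]=\lambda_x^2\sum_wJ[w']\beta(w,w',x')^2,\qquad\mathbb E\,K(v,x)\le\sum_{w\not\sim x}K(w,x).$$
Summing over $x$ and using Cauchy–Schwarz gives $\chi_3\le\sqrt{\tau s_3}+\sqrt{2ds_2}$. Adding the three bounds proves (4.4).

**Step 3. Conclusion.** We have $(2+2\sqrt2)^2<24$. So (4.3), (4.4) and Cauchy–Schwarz give
$$\chi^2\le a\big(16g(1-g/\tau)+16g+3\tau\big)\le a\big(12g+\tfrac{37}4\tau\big).$$
On the other hand, (3.2) gives $\chi>0$, so $a>0$. It also gives
$$\chi^2=(j_\alpha+a)^2\ge4aj_\alpha=a(12g+8\kappa\tau)\ge a\big(12g+\tfrac{32}3\tau\big).$$
Since $32/3>37/4$ and $\tau>0$, this is a contradiction.

Thus $r=0$. Then $a=j_\beta=0$ and $S(E')=1$, so (4.1) gives $\kappa=\kappa_0$ and $s_1=0$. Hence $z$ and $P_0$ are Ricci-null. By (2.7), $E$ is supported on $W=P_1\oplus\dots\oplus P_m$. The two-form $\alpha$ attains equality in (1.1) on $W$, so $E$ is a model by even rigidity. ∎

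## 5. Estimates in the exterior algebra

In this section $\omega$ is an arbitrary unit $p$-form. The bound $\gamma\le u$ below is due to Yang [Y].

**Lemma 5.1.** *Let $\phi_1,\dots,\phi_m$ be orthonormal two-forms with $\|\phi_k\|\le\eta$ for $k\ge2$. Then $\sum_k\gamma(\phi_k)\le u(1+mp\eta)$. In particular $\gamma\le u$.*

*Proof.* Put $B_k=B_{\phi_k}$. For $j\le p$, let $b_j$ be the norm of $\sum B_k^*B_k$ on $\Lambda^j$. By duality, $b_j$ is the maximum of $|\sum B_k^*\psi_k|^2$ over $\psi_k\in\Lambda^{j-2}$ with $\sum|\psi_k|^2=1$. By (2.1),
$$\Big|\sum_kB_k^*\psi_k\Big|^2=\sum_{k,l}\langle B_l\psi_k,B_k\psi_l\rangle+\sum_{k,l}\langle\psi_k,[B_k,B_l^*]\psi_l\rangle\le b_{j-2}+1+mp\eta .$$
Since $b_0=b_1=0$, the lemma follows. ∎

**Lemma 5.2.** *Let $p\ge5$ be odd and put $m_p=\max\{p-3,\,p/2\}$. Every unit two-form $\phi$ satisfies*
$$2\gamma(\phi)+\tfrac12\Gamma(\phi)\le m_p+(p-1-m_p)\|T\| .$$

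*Proof.* Put $B=B_\phi$. For $\eta\in\Lambda^{2j+1}$, let $\eta^0$ be its orthogonal projection onto $\phi^{\wedge j}\wedge\mathbb R^n$, and let $\eta^1=\eta-\eta^0$. This splitting is compatible with the spaces $\mathcal F_I$, because $B^*$ preserves them.

We work in one space $\mathcal F_I$ and put $\vartheta=\sum_{i\in I}t_i^2$. There $[B,B^*]\le1-\vartheta$. We show by induction on $j$ that
$$|B\eta|^2\le(1-\vartheta)\big(j|\eta^0|^2+(j-1)|\eta^1|^2\big).\tag{5.1}$$
For $j=0$ both sides vanish. Let $j\ge1$, $\psi\in\Lambda^{2j-1}$ and $\xi=B^*\psi$. We have $\xi^1=(B^*\psi^1)^1$. The induction hypothesis and the commutator bound therefore give
$$|\xi|^2\le(1-\vartheta)\big(j|\psi^0|^2+(j-1)|\psi^1|^2\big),\qquad|\xi^1|^2\le(1-\vartheta)(j-1)|\psi^1|^2 .$$
Hence
$$\frac{|\xi^0|^2}j+\frac{|\xi^1|^2}{j-1}=\frac{|\xi|^2}j+\frac{|\xi^1|^2}{j(j-1)}\le(1-\vartheta)|\psi|^2 .$$
For $j=1$ we have $\xi^1=0$, and its terms are omitted. Cauchy–Schwarz applied to $\langle\psi,B\eta\rangle=\langle\xi,\eta\rangle$ now gives (5.1).

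On $p$-forms in $\mathcal F_I$ we also have $\|\widehat\phi\|^2\le(\sum_{i\in I}|t_i|)^2\le p\vartheta$. Combining this with (5.1) and summing over $I$ gives
$$2\gamma(\phi)+\tfrac12\Gamma(\phi)\le(p-1)|\omega^0|^2+m_p|\omega^1|^2 .$$
Finally, $\omega^0$ is divisible by a unit vector $x$. So $|\omega^0|^2=\langle\iota_x\omega,\iota_x\omega^0\rangle\le\|T\|^{1/2}|\omega^0|$, that is, $|\omega^0|^2\le\|T\|$. ∎

**Lemma 5.3.** *Let $\phi_1,\dots,\phi_m$ be orthonormal two-forms, and let $M_1,\dots,M_{m'}$ be endomorphisms that are orthonormal for $\|\cdot\|_2$. Then, with an absolute constant $C$,*
$$2\sum_k\gamma(\phi_k)+\sum_k\Gamma(M_k)\le p+C(m+m')^2\sqrt p .$$

*Proof.* List the operators $\sqrt2B_{\phi_k}$ and $\widehat M_k$ as $X_1,X_2,\dots$. Each has the form $X_k=\sum_i\ell_{ki}\iota_i$, where $\ell_{ki}$ is $\iota_{\phi e_i}/\sqrt2$ or $\varepsilon_{Me_i}$. By orthonormality,
$$\sum_i\ell_{ki}\ell_{li}^*=\delta_{kl}-P_{kl},\qquad\text{where }P_{kl}=\sum_i\ell_{li}^*\ell_{ki}\ \text{ and }\ \|P_{kl}\|\le1 .$$
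Put $\Sigma=\sum_k|X_k\omega|^2=\sum_i\langle\iota_i\omega,\sum_k\ell_{ki}^*X_k\omega\rangle$. Cauchy–Schwarz gives
$$\Sigma^2\le p\Big(\Sigma-\sum_{k,l}\langle\omega,X_k^*P_{kl}X_l\omega\rangle\Big).$$
With the three factors in the opposite order, the double sum is nonnegative:
$$\sum_{k,l}\langle\omega,X_lP_{kl}X_k^*\omega\rangle=\sum_i\Big|\sum_k\ell_{ki}X_k^*\omega\Big|^2\ge0 .$$

It remains to estimate the cost of reordering. Let $X$ be some $X_k$ or $X_k^*$. Each of $[X,\varepsilon_x]$ and $[X,\iota_x]$ has the form $\varepsilon_{Nx}$ or $\iota_{Nx}$ with $\|N\|_2\le2$. Note also that $\sum_i\varepsilon_{NMe_i}\iota_i=\sum_i\varepsilon_{Ne_i}\iota_{M^Te_i}$, and likewise with $\iota$ in place of $\varepsilon$.

It follows that each commutator among $X_k^*$, $P_{kl}$ and $X_l$ is a sum of two expressions $\sum_i\ell_i\ell_i'$ with $\sum_i\|\ell_i\|\|\ell_i'\|\le2$. By Lemma 5.1 and (2.2), the operators $X_k$ and $X_k^*$ have norm $O(\sqrt p)$ in degrees up to $p+4$. So reordering changes each term by $O(\sqrt p)$. Hence $\Sigma^2\le p\big(\Sigma+C(m+m')^2\sqrt p\big)$, which proves the lemma. ∎

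For an algebraic curvature tensor $E$, define endomorphisms $Z_{st}$ by $\langle Z_{st}e_j,e_a\rangle=E_{sjta}$, and put $\mathcal ZM=\sum M_{st}Z_{st}$. The operator $\mathcal Z$ is self-adjoint, with $\|\mathcal Z\|_2=2\|\mathcal R\|_2$ and $\mathcal Z(\mathrm{Id})=R$.

On skew matrices $\mathcal Z$ is $\mathcal R$ up to sign. For a symmetric matrix $M$ with eigenvalues $m_i$, we have $\langle\mathcal ZM,M\rangle=\sum K(e_i,e_j)m_im_j$ in an eigenbasis. Thus
$$\|\mathcal Z|_{\mathrm{Sym}}\|\le\|R\|\qquad\text{if }E\ge0.\tag{5.2}$$

The next lemma is Christiansen's anticommutator argument [Ch], with its two terms kept separate.

**Lemma 5.4.** *For every algebraic curvature tensor, with no sign condition,*
$$\frac{4U^2}p\le\sum_s|\mathcal C_s\omega|^2\le2\operatorname{tr}(\mathcal R^2\gamma)+\operatorname{tr}(\mathcal Z^2\Gamma)\le5p\|\mathcal R\|_2^2 .$$

*Proof.* The first inequality follows from $2U=\sum_s\langle\iota_s\omega,\mathcal C_s\omega\rangle$. The last follows from $\gamma\le p/2$ and $\Gamma\le p$.

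For the middle one, fix $s$ and put $\phi_j=\mathcal R(e_s\wedge e_j)$ and $B_j=B_{\phi_j}$. By (2.1), $[B_k,B_j^*]=\sum_t\iota_{\phi_ke_t}\varepsilon_{\phi_je_t}-\langle\phi_j,\phi_k\rangle$. Therefore
$$\begin{aligned}\mathcal C_s^*\mathcal C_s+\mathcal C_s\mathcal C_s^*&=\sum_jB_j^*B_j+\sum_{j,k}\varepsilon_k[B_k,B_j^*]\iota_j\\&=\sum_jB_j^*B_j+\sum_t\widehat Z_{st}^{\,*}\widehat Z_{st}-\sum_{j,k}\langle\phi_j,\phi_k\rangle\varepsilon_k\iota_j .\end{aligned}$$
Both $\mathcal C_s\mathcal C_s^*$ and the last sum are nonnegative operators. Discard them and sum over $s$. ∎

## 6. Fixed odd degree

Let $p\ge5$ be odd. Put $L_5=3.15$, and $L_p=p-2.15$ for $p\ge7$. Then $(p-1)^2-pL_p$ equals $1/4$ for $p=5$, and $0.15p+1$ for $p\ge7$.

**Lemma 6.1.** *If $E\ge0$, $S=1$, $|\omega|=1$ and $\|T\|\le2/5$, then $6U-F\le\sqrt{pL_p}$.*

*Proof.* Let $M=Y+\phi$, with $Y$ symmetric and $\phi$ skew. Then $\sum_j\iota_{Me_j}\iota_j=2B_\phi$ and
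$$\Gamma(M)=\Gamma(Y)+\Gamma(\phi)+\operatorname{tr}(Y[\phi,T]).$$
Since $0\le T\le2/5$, the last term is at most $\frac25\|Y\|_2\|\phi\|_2\le0.8\|Y\|_2^2+0.05\|\phi\|_2^2$. Lemma 5.2 and (2.2) now give
$$\Big|\sum_j\iota_{Me_j}\iota_j\omega\Big|^2+\Gamma(M)\le L_p\|\phi\|_2^2+(0.4p+0.8)\|Y\|_2^2\le L_p\|M\|_2^2.\tag{6.1}$$

Define
$$N_{ij}(x,y)=\langle\iota_x\iota_i\omega,\iota_y\iota_j\omega\rangle-\langle\varepsilon_x\iota_i\omega,\varepsilon_y\iota_j\omega\rangle .$$
The second inner product equals $\langle x,y\rangle T_{ij}-\langle\iota_y\iota_i\omega,\iota_x\iota_j\omega\rangle$. So $N_{ij}$ is symmetric in $x,y$, and (2.3) gives
$$\sum_{i,j}\operatorname{tr}(J_{i,j}N_{ij})=6U-F .$$

For a unit vector $x$ we have $|\iota_x\iota_i\omega|^2+|\varepsilon_x\iota_i\omega|^2=T_{ii}$. Hence (6.1) gives $\sum_jN_{ij}(x,Me_j)\le\sqrt{L_pT_{ii}}\,\|M\|_2$ for every $M$. This means that $\sum_jN_{ij}^2\le L_pT_{ii}$.

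Lemma 2.1 gives $\operatorname{tr}(J_{i,j}N_{ij})\le\big(\operatorname{tr}(J_iN_{ij}^2)\,R_{jj}\big)^{1/2}$. Applying Cauchy–Schwarz first in $j$ and then in $i$, we obtain
$$6U-F\le\sum_i\sqrt{L_pT_{ii}R_{ii}}\le\sqrt{pL_p}.\qquad∎$$

**Proposition 6.2.** *Let $p\ge5$ be odd and $n\ge p+2$.*

*(a) If $E\ge0$, then $3Q+(p-1)S|\omega|^2\ge\frac12F$.*

*(b) If $n\ge21p^2$ is odd, then the tensor in every extremal pair is a model.*

*Proof.* For (a), take $\sigma=\frac12$ and $\rho=1$, and suppose for contradiction that $\kappa>p-1$.

For (b), take $\sigma=0$ and $\rho=(n-p)/(n-1)>0.99$. Then $\kappa\ge\kappa_0=\rho(p-1)$, and
$$\kappa_0^2\ge(p-1)^2-\frac{2(p-1)^3}{n-1}>pL_p .$$

In both cases $\kappa>\sqrt{pL_p}$ and $p\le5\kappa/(4\rho)$. Take an extremal pair and a top eigenvector $z$ of $T$. Since $\kappa=6U-(3-\sigma)F\le6U-F$, Lemma 6.1 gives $\tau>2/5$.

We also have $a\ge\rho H(E',\alpha)$. In case (a) this follows from
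$$a=H(E',\alpha)+(p-\tfrac32)F(E',\alpha)+(\kappa-p+1)\tau S(E').\tag{6.2}$$
In case (b) it follows from
$$a=\rho H(E',\alpha)+(1-\rho)\big(3Q+(n-p)F\big)(E',\alpha)+(\kappa-\kappa_0)\tau S(E').$$

Lemma 3.1 now gives
$$\chi^2\le\frac4\rho\,j_\beta\,\big(pr(1-\tau)+2h\big)\le\frac{10}{\rho^2}\Big(\kappa r(1-\tau)+\tfrac85h\Big)^2 .$$
Using (3.2) and $h\le g$ for the lower bound, we obtain
$$2(\kappa-\sigma\tau)r+6h\le\chi\le\frac{\sqrt{10}}\rho\,\kappa r(1-\tau)+6h .$$
If $r>0$, this gives $2-\tau/4\le\sqrt{10}(1-\tau)$ in case (a), and $1.98\le\sqrt{10}(1-\tau)$ in case (b). Both fail for $\tau\ge2/5$.

Thus $r=0$, so $a=0$ and $S(E')=1$. In case (a) this contradicts (6.2). In case (b), $E$ is supported on $z^\perp$, and $\alpha$ attains equality in (1.1) there. Since $n-1$ and $p-1$ are even, $E$ is a model by even rigidity. ∎

Part (b) and Section 4 prove case 3 of Theorem 1. Part (a) and Section 4 prove the bound in Theorem 2. That bound is optimal because $D_{n,p}\to(p-1)/3$ as $n\to\infty$.

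## 7. Large dimensions

Suppose that case 2 of Theorem 1 fails for every $n_0$. Then there is a sequence of extremal pairs $(E,\omega)$, with $n\to\infty$, in which no $E$ is a model. We may assume that $2\le p\le n/2$. By Section 4, $p\ne3$. After passing to a subsequence, either $p$ is constant or $p\to\infty$.

All limits below are taken along this sequence. The letter $C$ denotes constants that do not vary along it.

We have $\kappa\ge\kappa_0\ge p/3$ and $\kappa_0\ge p-p^2/n-1$. If $p$ is constant, then $\kappa_0\to2u$.

Let $\phi_k$ be a bounded number of orthonormal two-forms, with $\|\phi_k\|\to0$ for all but at most one $k$. Then
$$2\sum_k\gamma(\phi_k)\le\kappa+o(p).\tag{7.1}$$
For constant $p$ this is Lemma 5.1. For $p\to\infty$, apply Lemma 5.3 with $M_1=\mathrm{Id}/\sqrt n$, for which $\Gamma(M_1)=p^2/n$. In that case the same lemma also gives
$$2\gamma(\phi)+\Gamma(M)\le\kappa+o(p)\qquad\text{if }|\phi|=\|M\|_2=1,\ \operatorname{tr}M=0.\tag{7.2}$$

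**Step 1. The norm $\varrho=\|R\|$ tends to zero.**

Let $z$ be a top eigenvector of $R$. By (3.1), (3.2), Lemma 5.4 and (2.7),
$$2\kappa\varrho\le\chi\le6|\alpha||\mathcal C_z\beta|\le C\sqrt{p\tau}.$$
Since $\varrho\tau\le F\le1$, we obtain $\varrho^3\le CF/p$. This suffices if $p\to\infty$.

If $p$ is constant and even, then $H\ge0$ gives $pF\le p-\kappa\le o(1)$. If $p$ is constant and odd, Proposition 6.2(a) gives $F/2\le p-1-\kappa\le o(1)$. In all cases $\varrho\to0$.

**Step 2. The largest eigenvalue $\mu$ of $\mathcal R$ satisfies $\liminf\mu\ge1/3$.**

Fix $\epsilon>0$. Let $\mu_k$ be the eigenvalues of $\mathcal R$ that exceed $\epsilon$, with orthonormal eigenforms $\phi_k$. By (2.7) there are at most $\epsilon^{-2}$ of them. Also $\mu_k\phi_k(x,y)=\langle\phi_k,\mathcal R(x\wedge y)\rangle$, so (2.7) gives $\|\phi_k\|\le\sqrt\varrho/\epsilon\to0$. By (2.4), $\mathcal R\ge-\varrho/3$.

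Put $E_0=E-\frac12\sum\mu_kE_{\phi_k}$, and use the subscript $0$ for its associated operators. By (2.8) and (5.2),
$$\|R_0\|=o(1),\qquad\|\mathcal R_0\|\le\|\mathcal Z_0\|\le\epsilon+o(1),$$
and $\|\mathcal Z_0\|_2$ is bounded. We claim that
$$|U(E_0,\omega)|\le C\epsilon p+o(p),\tag{7.3}$$
with $C$ independent of $\epsilon$.

For constant $p$, this follows from $\operatorname{tr}\gamma=\binom p2$. Suppose that $p\to\infty$, and fix an integer $l$. By Lemma 5.3, the $l$ largest eigenvalues of $\Gamma$ eventually have sum at most $2p$. The others are then at most $2p/l$. Hence
$$\operatorname{tr}(\mathcal Z_0^2\Gamma)\le2p\|\mathcal Z_0\|^2+\frac{2p}l\|\mathcal Z_0\|_2^2 .$$
The same bound holds for $2\operatorname{tr}(\mathcal R_0^2\gamma)$. Since $l$ is arbitrary, Lemma 5.4 gives (7.3).

By (2.8), $Q(E_\phi,\omega)\ge-4\gamma(\phi)$. Together with (7.1) and (7.3), this gives
$$\kappa=-3Q(E,\omega)\le6\sum_k\mu_k\gamma(\phi_k)+C\epsilon p+o(p)\le3\mu\kappa+C\epsilon p+o(p).$$
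Divide by $\kappa\ge p/3$, pass to the limit, and then let $\epsilon\to0$.

**Step 3. The distance to a model is controlled linearly.**

On two-forms, $H(E,\cdot)$ is the quadratic form of $\mathcal H(E)=2S+\widehat R-6\mathcal R$. Let $\delta\ge0$ be its least eigenvalue, with unit eigenform $\phi$. Steps 1 and 2 give $\delta\to0$. From $(2-\delta)\phi=(6\mathcal R-\widehat R)\phi$ and (2.7) we obtain $\eta:=\|\phi\|\to0$.

Define
$$E_1=E-tE_\phi,\qquad t=\frac{2-\delta}{12},\qquad\text{so that }S(E_1)=\frac\delta2 .$$
The tensor $E_1$ need not be nonnegative. We claim that
$$\|R_1\|_2+\|\mathcal R_1\|_2\le C\delta,\qquad R_1\ge-C\eta\delta,\qquad|\mathcal R_1\phi|\le C\eta\delta.\tag{7.4}$$

The Jacobi operator of $E_\phi$ at $v$ is $3\,\phi v\otimes\phi v$. So (2.5) gives $H(E_\phi,\phi)=0$. Since $\mathcal H(E_\phi)\ge0$, we have $\mathcal H(E_\phi)\phi=0$. Hence $\mathcal H(E_1)\phi=\delta\phi$, which says
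$$6\mathcal R_1\phi=\widehat R_1\phi,\qquad\text{and so}\qquad|\mathcal R_1\phi|\le\eta\|R_1\|_2.\tag{7.5}$$

Let $v$ be a standard Gaussian vector. We use the following consequence of hypercontractivity [J, Chapter 5]. For polynomials in $v$ of degree at most four, with values in a Euclidean space, the $L^q$ norms for $1\le q\le6$ are comparable with absolute constants.

Let $J^1$ denote the Jacobi operators of $E_1$. By (2.6),
$$\Theta^2:=\mathbb E\|J_v^1\|_2^2=\|R_1\|_2^2+6\|\mathcal R_1\|_2^2 .$$
Put $y=\phi v$ and $P=|y|^2\mathrm{Id}-y\otimes y$. Since $Py=0$,
$$A_v:=PJ_v^1P=PJ_vP\ge0 .$$
The nonnegative quartic $\operatorname{tr}(PJ_v)$ has mean $H(E,\phi)=\delta$, and $\mathbb E|y|^2=2$. Therefore
$$\mathbb E\|A_v\|_2\le\mathbb E\operatorname{tr}A_v=\mathbb E\big[|y|^2\operatorname{tr}(PJ_v)\big]\le C\delta.\tag{7.6}$$

Next, $J_v^1y=\sum c_{ijk}v_iv_jv_k$ with $c_{ijk}=J^1_{i,j}\phi e_k$. Wick's formula gives
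$$\mathbb E|J_v^1y|^2\le6\sum|c_{ijk}|^2+\sum_k\Big|\sum_i(c_{iik}+2c_{iki})\Big|^2 .$$
We have $\sum|c_{ijk}|^2\le\eta^2\Theta^2$. By (2.3), the inner sum in the second term equals $R_1\phi e_k+3(\mathcal R_1\phi)e_k$. So (7.5) gives $\mathbb E|J_v^1y|^2\le C\eta^2\Theta^2$.

The variance of $|y|^2$ is $2\|\phi^T\phi\|_2^2\le4\eta^2$. Expanding $A_v$, we obtain
$$\mathbb E\|A_v-4J_v^1\|_2\le\mathbb E\Big[\big||y|^4-4\big|\,\|J_v^1\|_2+3|y|^3|J_v^1y|\Big]\le C\eta\Theta.\tag{7.7}$$

By (7.6) and (7.7),
$$\Theta\le C\,\mathbb E\|J_v^1\|_2\le C\delta+C\eta\Theta .$$
Since $\eta\to0$, we eventually have $\Theta\le C\delta$. Also $R_1=\mathbb EJ_v^1$ and $A_v\ge0$, so (7.7) gives $R_1\ge-C\eta\delta$. With (7.5), this proves (7.4).

**Step 4. The remainder vanishes.**

By (7.4) and Lemma 5.4,
$$F(E_1,\omega)\ge-Cp\eta\delta,\qquad|U(E_1,\omega)|\le Cp\delta=o(p).$$
Thus $\kappa=-3Q(E,\omega)\le2\gamma(\phi)+o(p)$.

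Let $\Pi$ be the projection onto $\phi^\perp\subset\Lambda^2$. By (7.1), applied to $\phi$ and a top eigenform of $\gamma|_{\phi^\perp}$, we have $\|\Pi\gamma\Pi\|=o(p)$. If $p\to\infty$, then (7.2) also shows that $\Gamma$ is $o(p)$ on trace-free matrices.

We now improve the bound on $U$ to
$$|U(E_1,\omega)|\le o(p)\,\delta.\tag{7.8}$$

If $p$ is constant, then $\|\gamma\Pi\|_2^2\le\operatorname{tr}\gamma\cdot\|\Pi\gamma\Pi\|\to0$. So (7.8) follows from (7.4) and
$$|U(E_1,\omega)|=|\operatorname{tr}(\mathcal R_1\gamma)|\le|\gamma\phi|\,|\mathcal R_1\phi|+\|\mathcal R_1\|_2\|\gamma\Pi\|_2 .$$

If $p\to\infty$, then
$$\gamma\le p\,\phi\otimes\phi+o(p),\qquad\Gamma\le\frac{2p}n\,\mathrm{Id}\otimes\mathrm{Id}+o(p).$$
Lemma 5.4 and (7.4) give
$$\frac{4U(E_1,\omega)^2}p\le2p|\mathcal R_1\phi|^2+\frac{2p}n\|R_1\|_2^2+o(p)\|\mathcal R_1\|_2^2\le o(p)\,\delta^2 .$$
This is (7.8).

Finally, $G(E_\phi,\omega)\ge0$, and so
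$$0=G(E,\omega)\ge G(E_1,\omega)=3F(E_1,\omega)-6U(E_1,\omega)+\frac{\kappa\delta}2\ge\Big(\frac p6-o(p)\Big)\delta .$$
Hence $\delta=0$ far along the sequence. By (7.4), $E_1=0$, so $E=tE_\phi$ is a model. This contradiction completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 3

We follow [G] and [Z, Theorem 9.1]. At each point write $\operatorname{Rm}=K_{\min}I+E$, where $I$ has constant curvature one and $E\ge0$. Theorem 1 gives
$$q_p(\operatorname{Rm})\ge p(n-p)K_{\min}-D_{n,p}\,n(n-1)(S_0-K_{\min}),$$
and the same bound holds in degree $n-p$. The Bochner formula proves (a).

For (b), we may take $n_0\ge5$. Let $k$ be the odd member of $\{p,n-p\}$. The threshold in (a) is then
$$\frac{n(k-1)}{3k+n(k-1)}.$$
It increases with $k$, and equals $n(n-3)/(n^2-6)<1$ at $k=n-2$. Since $K_{\min}\le S_0$, the hypothesis forces $S_0\ge0$ and $K_{\min}\ge0$. So all harmonic forms are parallel, including those of degrees $1$ and $n-1$.

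By [Z, Theorem 1.5], a nonflat closed connected manifold of odd dimension $n\ge5$ with $K_{\min}\ge\beta S_0$ for some $0<\beta<1$ has restricted holonomy $\mathrm{SO}(n)$. Hence $b_1=\dots=b_{n-1}=0$. The Euler characteristic vanishes, so $b_n=1$. ∎
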